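\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{algorithm}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\sur}{\operatorname{sur}}

\title{Tight and Improved Bounds for Average-Value Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the average-value allocation problem, items are allocated to maximize welfare, and the average value of each buyer's items must reach that buyer's threshold. The best known approximation ratio was $\frac{4e}{e-1}\approx 6.33$, against a hardness of $\frac{e}{e-1}\approx 1.582$. We give a $1.85$-approximation for all instances. When the buyers share one threshold, we give an $\frac{e}{e-1}$-approximation, which is optimal. In contrast, we show that two distinct thresholds make the problem NP-hard to approximate within $1.591$. So $\frac{e}{e-1}$ is the right answer for a common threshold, but not in general.
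\end{abstract}

\section{Introduction}

Buyers often care about the quality of a typical item they receive, as well as about their total value. Bhawalkar, Feng, Gupta, Mehta, Wajc and Wang~\cite{BFG} model this by the \emph{average-value allocation} problem (AVA). Item $i$ is worth $v_{ij}\ge0$ to buyer $j$, who has a threshold $\rho_j$. The goal is to choose disjoint item sets $S_j$ of maximum total value such that
\begin{equation}\label{eq:avg}
\sum_{i\in S_j}v_{ij}\ \ge\ \rho_j\,|S_j|\qquad\text{for every buyer }j.
\end{equation}
Items above the threshold subsidize those below it, so taking one item away from a buyer may force us to take away many others.

The main offline result of \cite{BFG} is a $\frac{4e}{e-1}$-approximation. The same paper proves that for every $\eps>0$ it is NP-hard to achieve ratio $\frac e{e-1}-\eps$, even if all thresholds equal $1$. This leaves a gap of a factor of four, and prompts the question: \emph{is $\frac e{e-1}$ the true approximability of AVA?}

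\subsection{Our Results and Techniques}

The answer depends on whether the thresholds are equal. In general it is no.

\begin{theorem}[Hardness of AVA]\label{thm:hard}
It is NP-hard to approximate AVA within a factor of $1.591>\frac e{e-1}$, even on instances with only two distinct thresholds.
\end{theorem}

For a common threshold it is yes. All our approximation guarantees hold in expectation.

\begin{theorem}[Uniform Thresholds]\label{thm:uniform}
There is a randomized polynomial-time $\frac e{e-1}$-approximation algorithm for AVA instances in which all thresholds are equal.
\end{theorem}

By the hardness result of \cite{BFG}, no smaller constant is possible unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For arbitrary thresholds, we reduce the ratio from $6.33$ to below two.

\begin{theorem}[General Thresholds]\label{thm:general}
There is a randomized polynomial-time $1.85$-approximation algorithm for AVA.
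\end{theorem}

We do not determine the optimal ratio for arbitrary thresholds. Our results place it between $1.591$ and $1.85$.

\paragraph{Beyond bundles.} The algorithms of \cite{BFG} output unions of \emph{bundles}, each subsidized by a single item. As shown there, this can lose a factor of two even with one buyer. We instead round a configuration LP, and recover enough of the items whose subsidy is shared. For uniform thresholds, we split each configuration into bundles, bundles that are overfull by one item, and \emph{convoys}, whose subsidizing items must move together. Convoys are rounded by exponential clocks, stopped early enough that the resulting correlations do no harm to the bundles.

\paragraph{Items with two roles.} With unequal thresholds, an item may need a subsidy from one buyer and provide one to another. These dependencies are acyclic. We round along them, boosting an item's role as a provider whenever it is not needed as a recipient. Our reduction exploits the same conflict. It stacks two coverage instances so that the elements of the first choose the sets of the second.

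\subsection{Related Work}

\paragraph{Allocation problems.} We know of no earlier improvement on the offline bounds of \cite{BFG}. From that paper we take the notions of $P$-edges, $N$-edges and bundles, and the encoding of coverage by ``choice items''. Configuration LPs are a standard route to the ratio $\frac e{e-1}$ for packing problems~\cite{FGMS,FV,CCPV}, and we solve ours by approximate separation~\cite{CV,Jansen}. Exponential clocks are used for rounding in, e.g., \cite{BNS}. Our analysis in \S\ref{sec:topdown} handles correlations through marginal probabilities alone, as is done in online contention resolution for matchings~\cite{EFGT}. The conflict between the two roles of an item resembles that in weighted spanning star forests~\cite{NSH}.

\paragraph{Hardness of coverage.} Each layer of our reduction uses Feige's partition gadget~\cite{Feige}, in a form close to those in \cite{Mos,CGKLL}. The new step is the way the two layers are linked. Recent hardness results for autobidding~\cite{AGPS} concern equilibria rather than centralized allocation.

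\subsection{Problem Formulation}

Let $n$ be the number of items and $\OPT$ the optimal welfare. An \emph{edge} is a pair $(i,j)$ with $v_{ij}>0$, and we allocate only along edges. A \emph{$P$-edge} has \emph{excess} $v_{ij}-\rho_j\ge0$, and an \emph{$N$-edge} has \emph{deficit} $\rho_j-v_{ij}>0$. When the buyer is clear, we speak of $P$-items and $N$-items. We then write $v_i$ for values, $c_p$ for excesses and $d_i$ for deficits, with $d(S)=\sum_{i\in S}d_i$.

The \emph{surplus} $\sur(S)$ of a set is its total excess minus its total deficit. Thus \eqref{eq:avg} says that $\sur(S_j)\ge0$. A disjoint union of feasible sets for one buyer is feasible, and we use this fact without further mention.

\subsection{Paper Outline}

In \S\ref{sec:structure} we introduce the LP and decompose its configurations. We prove Theorem~\ref{thm:uniform} in \S\ref{sec:uniform}, Theorem~\ref{thm:general} in \S\ref{sec:general}, and Theorem~\ref{thm:hard} in \S\ref{sec:hard}. Solving the LP and three numerical inequalities are deferred to the appendix.

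\section{The Structure of Feasible Allocations}\label{sec:structure}

Let $a_i$ be the largest value of a $P$-edge of item $i$, or $0$ if there is none. We first delete every $N$-edge with $v_{ij}\le a_i$. This preserves $\OPT$: moving $i$ from such an edge to its best $P$-edge keeps both buyers feasible and loses no value. Afterwards,
\begin{equation}\label{eq:order}
a_p\ \ge\ \rho_j\ >\ v_{ij}\ >\ a_i\qquad\text{for every $P$-edge $(p,j)$ and $N$-edge $(i,j)$.}
\end{equation}
Under uniform thresholds, no item now has edges of both kinds. Let $V=\max_ia_i\le\OPT$. By \eqref{eq:order}, every item in a feasible set is worth at most $V$.

A \emph{configuration} $B$ is a buyer together with a nonempty feasible set of items, and $v(B)$ is its value. Every allocation is a solution of the following LP.
\begin{equation}\label{LP}
\max\ \sum_Bv(B)\,x_B\qquad\text{s.t.}\qquad\sum_{B\ni i}x_B\le1\ \ \forall i,\qquad x\ge0.\tag{Config-LP}
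\end{equation}
Write $v\cdot x$ for the objective. The next lemma is proved in Appendix~\ref{app:lp}.

\begin{lemma}\label{lem:lp}
In time polynomial in the input size and $1/\eps$, one can find a solution $x$ of \eqref{LP} with polynomial support and $v\cdot x\ge\OPT/(1+\eps)$.
\end{lemma}

We split configurations into three kinds of \emph{pieces}.

\begin{definition}[Pieces]\label{def:pieces}
Fix a buyer.
\begin{enumerate}
\item A \emph{bundle} $(p,S)$ is a $P$-item $p$, its \emph{center}, and a possibly empty set $S$ of $N$-items, its \emph{leaves}, with $d(S)\le c_p$.
\item An \emph{overfull bundle} $(p,S)$ has $|S|\ge2$ and $d(S)>c_p$, but $d(S')\le c_p$ for every proper subset $S'\subset S$.
\item A \emph{convoy} consists of a $P$-item called its \emph{anchor}, one \emph{discarded} $N$-item, and $r\ge0$ pairs $(p_t,i_t)$ of a $P$-item and an $N$-item. Each pair has positive \emph{overhang} $d_{i_t}-c_{p_t}$. The total overhang is at most $c_p$ for every $P$-item $p$ of the convoy.
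\end{enumerate}
\end{definition}

So any set of a convoy's pairs becomes feasible once we add any other $P$-item of that convoy.

\begin{lemma}[Decomposition]\label{lem:decomp}
Every configuration $B$ can be partitioned into pieces in polynomial time, so that:
\begin{enumerate}
\item[(a)] there is at least one bundle, and there are at least as many bundles as convoys;
\item[(b)] the total surplus of the bundles is at least $\sur(B)$.
\end{enumerate}
Here overfull bundles do not count as bundles.
\end{lemma}

\begin{proof}
Sort the $P$-items by non-increasing excess and the $N$-items by non-increasing deficit. Process the $P$-items in order. If the remaining $N$-items have total deficit at most $c_p$, then $p$ takes all of them and forms a bundle. Otherwise $p$ takes the shortest prefix of them whose deficit exceeds $c_p$. If this prefix has at least two items, we get an overfull bundle, since the last item has the smallest deficit. If it has one item, we get a pair with positive overhang.

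Overfull bundles and pairs have negative surplus, whereas $\sur(B)\ge0$. Hence some bundle is formed, every $N$-item is taken, and (b) holds. For the same reason, the total overhang of the pairs is at most the total excess of the bundle centers. All pairs are formed before the first bundle, so $c_q\le c_p$ for every bundle center $q$ and every paired $P$-item $p$.

Now list the pairs in any order and go through the bundle centers. Center $q$ forms a group from the shortest prefix of the remaining pairs whose overhang exceeds $c_q$. If there is no such prefix, it uses all remaining pairs. By the bound on the total overhang, every pair joins a group. In each nonempty group, turn the last pair into an anchor and a discarded item. The other pairs have total overhang at most $c_q$, so the group is a convoy. Each center creates at most one convoy, which gives (a).
\end{proof}

\section{Uniform Thresholds via Relax-and-Round}\label{sec:uniform}

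In this section we prove Theorem~\ref{thm:uniform}. A common threshold of zero is trivial, so we scale to $\rho_j=1$. The welfare of an allocation is then its number of items plus its total surplus. Set
\[
\alpha=1-1/e,\qquad\lambda=\ln(1/\alpha)\approx0.4587.
\]
Take $x$ from Lemma~\ref{lem:lp} with $\eps=\frac1{100n}$, and decompose each configuration in its support by Lemma~\ref{lem:decomp}. Each piece $Q$ inherits the buyer and the weight $x_Q=x_B$ of its configuration $B$. For a $P$-item $p$, let $w_p$ be the total weight of the convoys containing $p$, and let $y_p=1-w_p$. The bundles and overfull bundles centered at $p$ have total weight at most $y_p$.

The rounding is given in Algorithm~\ref{alg:uniform}.\footnote{Irrational parameters, here and in \S\ref{sec:general}, are computed to polynomially many bits. Both final bounds have enough slack to absorb the error.}

\begin{algorithm}[ht]
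\caption{Rounding for uniform thresholds}\label{alg:uniform}
\begin{algorithmic}[1]
\State Give each convoy $C$ an exponential clock of rate $x_C$, and each $P$-item $p$ a private clock of rate $y_p$, all independent. The \emph{clocks of $p$} are its private clock and those of its convoys.
\State A convoy $C$ \emph{claims} $p\in C$ if its clock rings by time $\lambda$ and first among the clocks of $p$. Allocate each claimed item to its convoy.
\State An $N$-item $i$ is \emph{served} if some convoy with a pair $(p,i)$ claims $p$. Allocate each served item to one such convoy.
\State\label{line:drop} From each convoy that received an $N$-item but did not claim its anchor, remove one $N$-item.
\State Independently, each unclaimed $p$ \emph{opens} at most one bundle or overfull bundle $Q$ centered at $p$, choosing $Q$ with probability $x_Q/y_p$. Allocate $p$ to $Q$, or along any $P$-edge if it opens nothing.
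\State\label{line:match} Allocate as many unserved $N$-items as possible to open pieces of which they are leaves, giving an overfull bundle $(p,S)$ at most $|S|-1$ leaves.
\end{algorithmic}
\end{algorithm}

Line~\ref{line:match} is a bipartite $b$-matching problem. The output is feasible by Definition~\ref{def:pieces}: when an anchor is missing, the partner of the item removed in Line~\ref{line:drop} takes its place.

The clocks of $p$ have total rate $1$, and $1-e^{-\lambda}=1/e$. Therefore
\begin{equation}\label{eq:claim}
\Pr[C\text{ claims }p]=x_C/e\quad\text{for }p\in C,\qquad\Pr[p\text{ is claimed}]=w_p/e.
\end{equation}

\subsection{Allocation of \texorpdfstring{$N$}{N}-items}

We analyze Line~\ref{line:match} through a fractional matching. In each overfull bundle, fix two leaves in advance. When a piece is opened, it \emph{offers} $1/2$ to each of these special leaves and $1$ to each other leaf. Let $X_i$ be the total offered to $i$. The offers of an overfull bundle $(p,S)$ sum to $|S|-1$. By integrality of bipartite $b$-matching, Line~\ref{line:match} allocates at least $\sum_{i\text{ unserved}}\min(1,X_i)$ items.

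Fix an $N$-item $i$. Let $s$ and $m$ be the total weights of the pieces that would offer it $1$ and $1/2$, respectively. Let $u$ be the total weight of the convoys that contain $i$ in a pair. Then $s+m+u\le1$. Let $\mathcal D$ be the event that $i$ is served, and define
\[
\varphi(u)=\int_0^1e^{r-1}(1-e^{-ur})\,dr,\qquad g(s,m)=e^{-s-m}\Big(1+\frac m2\Big).
\]
The function $\varphi$ is concave, with $\varphi(0)=0$ and $\varphi(1)=2\alpha-1$. For $\sigma=1-u>0$ we have
\begin{equation}\label{eq:phi}
1-\varphi(u)=\frac1e+\frac{e^\sigma-1}{e\sigma}.
\end{equation}

\begin{lemma}\label{lem:served}
$\Pr[\mathcal D]\ge\varphi(u)$.
\end{lemma}

\begin{proof}
Let $C$ be a convoy with a pair $(p,i)$. Consider the event that its clock rings by time $\lambda$, and first among the clocks of $p$ and of all convoys that contain $i$ in a pair. These clocks have total rate at most $1+u$. The events for different $C$ are disjoint, and each implies $\mathcal D$. Hence $\Pr[\mathcal D]\ge u\int_0^\lambda e^{-(1+u)t}\,dt$. This is at least $\varphi(u)$ by Lemma~\ref{lem:num1}.
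\end{proof}

One convoy may claim many of the centers that could make an offer to $i$, and it may do so precisely when $i$ is not served. The next lemma shows that these correlations cost nothing, because unclaimed centers open each piece with increased probability.

\begin{lemma}\label{lem:deficiency}
$\E\big[\one_{\overline{\mathcal D}}\,(1-X_i)^+\big]\le(1-\varphi(u))\,g(s,m)$.
\end{lemma}

\begin{proof}
If $u=1$, then $s=m=0$ and this is Lemma~\ref{lem:served}. So let $\sigma=1-u>0$. Using an auxiliary independent coin, choose an event $\mathcal D'\subseteq\mathcal D$ of probability exactly $\varphi=\varphi(u)$. It suffices to prove the bound with $\mathcal D'$ in place of $\mathcal D$.

Let $s_p$ and $m_p$ be the parts of $s$ and $m$ due to pieces centered at $p$. We consider only centers with $y_p>0$, and put $R_p=\one[p\text{ is unclaimed}]/y_p$.

\emph{Conditioning on the clocks and the coin.} Given these, $X_i$ is a sum of independent offers, one per center. The offer of $p$ is $1$ with probability $s_pR_p$, and $1/2$ with probability $m_pR_p$.

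Replace each center's offer by the sum of a $\mathrm{Poisson}(1)$ number of independent copies of it. This can only increase $\E(1-X_i)^+$. Indeed, if $f$ is convex and $Y_1,Y_2,\ldots\ge0$ are i.i.d., then $k\mapsto\E f(Y_1+\dots+Y_k)$ is convex, and Jensen's inequality applies. After the replacement, the numbers of full and half offers are independent Poisson variables, with means $s'=\sum_ps_pR_p$ and $m'=\sum_pm_pR_p$. So the conditional expectation of $(1-X_i)^+$ is at most $g(s',m')$.

\emph{Reducing to one center.} Since $1+\frac{m'}2\le(1+\frac m2)\exp\big(\frac{m'-m}{2+m}\big)$, we have
\[
g(s',m')\le g(s,m)\exp\Big(-\sum_p\gamma_p(R_p-1)\Big),\qquad\gamma_p=s_p+\frac{1+m}{2+m}\,m_p.
\]
Note that $\sum_p\gamma_p\le\sigma$. By convexity, the exponential is at most
\[
1+\sum_p\frac{\gamma_p}\sigma(Z_p-1),\qquad Z_p=e^{-\sigma(R_p-1)}.
\]
It remains to show that $\E[\one_{\overline{\mathcal D'}}(Z_p-1)]\le0$ for each $p$.

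\emph{One center.} If $p$ is claimed, then $Z_p-1=e^\sigma-1$. By \eqref{eq:claim}, this case contributes at most $w_p(e^\sigma-1)/e$. If $p$ is unclaimed, then with $t=w_p/y_p$,
\[
1-Z_p=1-e^{-\sigma t}\ge\frac{\sigma t}{1+\sigma t}\ge\frac{\sigma t}{1+t}=\sigma w_p.
\]
By \eqref{eq:claim} and \eqref{eq:phi}, the probability that $p$ is unclaimed and $\mathcal D'$ fails is at least $1-\varphi-\frac1e=\frac{e^\sigma-1}{e\sigma}$. So this case contributes at most $-w_p(e^\sigma-1)/e$, which cancels the first.
\end{proof}

Combining Lemma~\ref{lem:deficiency} with the numerical Lemma~\ref{lem:num2} gives
\begin{equation}\label{eq:fill}
\E\big[\one_{\mathcal D}+\one_{\overline{\mathcal D}}\min(1,X_i)\big]\ \ge\ \alpha s+\Big(\alpha-\frac1{2e}\Big)m+(2\alpha-1)u.
\end{equation}

\subsection{Completing the analysis}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We first count allocated items. Every $P$-item is allocated. A convoy $C$ loses an item in Line~\ref{line:drop} only if it rings by time $\lambda$ and does not claim its anchor. By \eqref{eq:claim}, this has probability at most $x_C(\lambda-1/e)$.

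Sum \eqref{eq:fill} over the $N$-items and regroup by pieces. The expected number of allocated items is at least $\sum_Qx_Q\kappa_Q$, where $\kappa_Q$ is as follows and $|Q|$ counts all items of $Q$.
\begin{itemize}
\item For a bundle $(p,S)$: $\kappa_Q=1+\alpha|S|=\alpha|Q|+1/e$.
\item For an overfull bundle $(p,S)$: $\kappa_Q=1+\alpha|S|-2\cdot\frac1{2e}=\alpha|Q|$.
\item For a convoy with $r$ pairs, so that $|Q|=2r+2$:
\[
\kappa_Q=(r+1)+(2\alpha-1)r-(\lambda-1/e)=\alpha|Q|-(1+\lambda-3/e).
\]
\end{itemize}
We have $1+\lambda-3/e<0.356$ and $1/e>0.367$. So by Lemma~\ref{lem:decomp}(a), the pieces of a configuration $B$ satisfy $\sum_Q\kappa_Q\ge\alpha|B|+0.011$.

Next we count surplus. A bundle $Q$ centered at $p$ is opened with probability $(1-w_p/e)x_Q/y_p\ge x_Q$. It then has surplus at least $\sur(Q)$, whichever leaves it receives. All other parts of the output have non-negative surplus. By Lemma~\ref{lem:decomp}(b), the expected surplus is at least $\sum_Bx_B\sur(B)$.

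Since $v(B)=|B|+\sur(B)$ and $|B|\le n$, the expected welfare is at least
\[
\sum_Bx_B\big(\alpha|B|+0.011+\sur(B)\big)\ \ge\ \Big(\alpha+\frac{0.011}n\Big)\,v\cdot x\ \ge\ \alpha\cdot\OPT.\qedhere
\]
\end{proof}

\section{An Algorithm for General Thresholds}\label{sec:general}

For Theorem~\ref{thm:general}, we mix two roundings of the solution $x$ from Lemma~\ref{lem:lp}. Both use the following simpler decomposition.

In a configuration $B$, lay the $P$-items out on the line as consecutive half-open intervals starting at $0$, with lengths equal to their excesses. Do the same with the $N$-items and their deficits. Since $B$ is feasible, the $P$-intervals cover the $N$-intervals. The \emph{supporters} of an $N$-item $i$ are the $P$-items whose intervals meet its interval, and $n_{iB}\ge1$ is their number.

A subset of $B$ is feasible if it contains all supporters of each of its $N$-items. Each boundary between $P$-intervals lies inside at most one $N$-interval, so $\sum_i(n_{iB}-1)$ is less than the number of $P$-items of $B$.

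Split $v\cdot x=W_0+W_1+W_2+W_3$. Here $W_0$ is the contribution of the $P$-items, and $W_1,W_2,W_3$ are those of the $N$-items with $n_{iB}=1$, $n_{iB}=2$ and $n_{iB}\ge3$. Within a configuration, every $P$-item is worth more than every $N$-item. Hence
\begin{equation}\label{eq:W}
W_0\ge W_2+2W_3.
\end{equation}

\subsection{Rounding by clocks}

\begin{lemma}\label{lem:clocks}
One can find an allocation of expected value at least $W_0+W_1/2+W_2/3$ in polynomial time.
\end{lemma}

\begin{proof}
Give each configuration $B$ an independent exponential clock of rate $x_B$. Send each item to the first configuration containing it to ring. Keep an $N$-item in $B$ only if all its supporters were also sent to $B$.

The configurations meeting any given set of $k$ items have total rate at most $k$. So $B$ keeps each of its $P$-items with probability at least $x_B$, and each $N$-item $i$ with probability at least $x_B/(n_{iB}+1)$.
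\end{proof}

\subsection{Top-down rounding}\label{sec:topdown}

The second rounding gives up shared subsidies, but does better on the other $N$-items. Let $\mu=5/9$.

\begin{lemma}\label{lem:topdown}
For every constant $\eps>0$, one can find an allocation of expected value at least $W_0+\mu W_1-\eps\cdot\OPT$ in polynomial time.
\end{lemma}

Each $P$-item $p$ of a configuration $B$, together with the $N$-items whose only supporter is $p$, forms a bundle $Q$ of weight $x_Q=x_B$. For an item $p$, let $z_p$ be the total weight of the bundles in which $p$ is a leaf, and now let $y_p=1-z_p$. The bundles centered at $p$ have total weight at most $y_p$.

With $z_0=\ln(9/5)$, define
\[
\psi(z)=\begin{cases}1-e^{-z}&0\le z\le z_0,\\1-\mu e^{-\mu(z-z_0)}&z>z_0,\end{cases}
\qquad
h(F)=\begin{cases}1-F&F\le4/9,\\\mu(1-F)&F>4/9.\end{cases}
\]
Then $\psi$ is increasing and concave, and $h(\psi(z))$ is a supergradient of $\psi$ at $z$. Also $0.558<\psi(1)<0.559$. So $\beta(z)=\mu z/\psi(z)$ lies in $[0,1]$ for $z\in(0,1]$, and we put $\beta(0)=0$.

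Algorithm~\ref{alg:topdown} builds $K$ allocations in parallel, which we call \emph{runs}. This lets it use frequencies across runs in place of probabilities.

\begin{algorithm}[ht]
\caption{Top-down rounding}\label{alg:topdown}
\begin{algorithmic}[1]
\For{each item $p$, in non-increasing order of $a_p$}
\State \emph{Flag} the $\lceil\psi(z_p)K\rceil$ runs in which the best offer to $p$ is most valuable. Having no offer counts as value $0$.
\For{each run, independently}
\State If the run is flagged, make $p$ a \emph{recipient} with probability $\beta(z_p)$. In all other cases make $p$ a \emph{provider}.
\State A recipient joins the bundle that made its best offer, if there is one.
\State A provider opens at most one bundle $Q$ centered at $p$, choosing $Q$ with probability $x_Q/y_p$. It joins $Q$, and $Q$ offers each leaf $i$ its value $v_i$.
\EndFor
\EndFor
\State Output the best run.
\end{algorithmic}
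\end{algorithm}

By \eqref{eq:order}, an item receives all its offers before it is processed. Each run is feasible, since it consists of centers together with subsets of their leaves.

\begin{proof}[Proof of Lemma~\ref{lem:topdown}]
Let $\gamma>0$ be an inverse-polynomial parameter, and let $K\ge1/\gamma$. We bound the average value of the runs.

\emph{Providers.} The expected fraction of runs in which $p$ is a recipient is at most $\mu z_p+\gamma$. So $p$ is a provider in an expected fraction at least $y_p-\gamma$. Providers therefore contribute at least $W_0-\gamma nV$.

\emph{Offers.} Fix an item $i$ and a level $\theta\ge0$. Let $F$ be the current fraction of runs in which $i$ has an offer of value more than $\theta$. Suppose we are about to process $p$. Let $\xi_p\le y_p$ be the total weight of the bundles centered at $p$ in which $i$ is a leaf of value more than $\theta$, and assume $\xi_p>0$.

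Consider the runs in which $i$ has no such offer yet and $p$ becomes a provider. In every run, $p$ becomes a provider with probability at least $1-\beta(z_p)$. Also, it becomes a recipient in an expected fraction at most $\mu z_p+\gamma$ of all runs. So the expected fraction of the runs we consider is at least
\[
\max\big\{(1-\beta(z_p))(1-F),\ 1-F-\mu z_p\big\}-\gamma.
\]
If $F\le\psi(1)$, this is at least $y_ph(F)-\gamma$ by Lemma~\ref{lem:num3}. The expected increase in $F$ is then at least $\xi_ph(F)-\gamma$.

Given the past, the runs act independently in this step. By Hoeffding's inequality, the increase falls short of its expectation by more than $\gamma$ with probability at most $e^{-2\gamma^2K}$. There are only polynomially many distinct triples $(i,\theta,p)$. So for polynomially large $K$, with probability at least $1-\gamma$ no such shortfall ever occurs. Assume this is the case.

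We claim that after $\ell$ items, whose weights $\xi_p$ sum to $\xi$, we have $F\ge\psi(\xi)-2\gamma\ell$. Since $\xi\le1$ and $F$ never decreases, the claim persists once $F\ge\psi(1)$. Otherwise write $F=\psi(\xi')$. After the next item $p$, the new fraction is at least
\[
F+\xi_ph(F)-2\gamma\ \ge\ \psi(\xi'+\xi_p)-2\gamma\ \ge\ \psi(\xi+\xi_p)-2\gamma(\ell+1).
\]
The first inequality is concavity. The second is immediate if $\xi'\ge\xi$. If $\xi'<\xi$, it follows from $\psi(\xi+\xi_p)-\psi(\xi'+\xi_p)\le\psi(\xi)-\psi(\xi')\le2\gamma\ell$. This proves the claim.

\emph{Recipients.} Let $z_i>0$, and let $\xi(\theta)\le z_i$ be the total weight of the bundles in which $i$ is a leaf of value more than $\theta$. Let $F_\theta$ be the value of $F$ when $i$ is processed. The flagged runs are those with the best offers. So the expected average value of $i$ as a recipient is at least
\[
\beta(z_i)\int_0^V\min\{\psi(z_i),F_\theta\}\,d\theta\ \ge\ \beta(z_i)\int_0^V\psi(\xi(\theta))\,d\theta-2\gamma nV\ \ge\ \mu\int_0^V\xi(\theta)\,d\theta-2\gamma nV.
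\]
The last step uses $\psi(\xi)\ge\xi\,\psi(z_i)/z_i$ for $\xi\le z_i$. The final integral is the contribution of $i$ to $W_1$.

Summing over items, and allowing for the failure probability $\gamma$, the expected value is at least $W_0+\mu W_1-O(\gamma n^2V)$. As $V\le\OPT$, it suffices to take $\gamma=\Theta(\eps/n^2)$.
\end{proof}

\subsection{Completing the analysis}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Use Lemma~\ref{lem:clocks} with probability $1/4$, and Lemma~\ref{lem:topdown} otherwise. Up to an additive $\eps\cdot\OPT$, the expected value is at least
\[
W_0+\frac{13}{24}W_1+\frac1{12}W_2\ \ge\ \frac{13}{24}(W_0+W_1)+\frac{11}{24}(W_2+2W_3)+\frac1{12}W_2\ \ge\ \frac{13}{24}\,v\cdot x,
\]
where we used \eqref{eq:W}. Since $24/13<1.85$, a small constant $\eps$ gives the theorem.
\end{proof}

\section{Hardness Results}\label{sec:hard}

We reduce from \textsc{Label Cover}. An instance is a biregular bipartite graph on $U\cup W$, with a map $\Pi_{uw}:\Sigma\to\Gamma$ on each edge $uw$. A labeling of $U$ by $\Sigma$ and of $W$ by $\Gamma$ satisfies $uw$ if $\Pi_{uw}$ sends the label of $u$ to that of $w$. We use the following consequence of the PCP and parallel repetition theorems~\cite{ALMSS,Raz}; see \cite{Feige} for regularity.

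\begin{theorem}\label{thm:lc}
For every $\delta>0$ there are constant-size alphabets $\Sigma,\Gamma$ for which it is NP-hard to distinguish instances where some labeling satisfies all edges (YES) from instances where every labeling satisfies at most a $\delta$ fraction (NO).
\end{theorem}

Fix a large constant $k$ and let $\delta=k^{-9}$. All constants hidden in $O(\cdot)$ below are absolute.

\subsection{A coverage gadget}

A \emph{test} is a tuple $t=(w,u_1,\dots,u_k)$, where the $u_a$ are neighbors of $w\in W$, with repetition allowed. Let $T$ be the set of tests, and write $u_a(t)=u_a$ and $\Pi_{t,a}=\Pi_{u_aw}$. In a uniformly random test, each $u_a$ is uniform in $U$.

Given lists $L(u)\subseteq\Sigma$, a test has a \emph{collision} if the sets $\Pi_{t,a}(L(u_a))$, for $a\in[k]$, are not pairwise disjoint. A pair $(u,\sigma)$ \emph{covers} a point $(t,\xi)\in T\times[k]^\Gamma$ if, for some $a$, we have $u_a(t)=u$ and coordinate $\Pi_{t,a}(\sigma)$ of $\xi$ equals $a$. The next lemma is the usual soundness argument for Feige's gadget.

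\begin{lemma}\label{lem:gadget}
In a NO instance:
\begin{enumerate}
\item[(a)] if all lists have size at most $k^3$, then at most a $1/k$ fraction of the tests have a collision;
\item[(b)] if the lists have average size $\Lambda$, then the pairs $(u,\sigma)$ with $\sigma\in L(u)$ cover at most a $1-e^{-\Lambda}+O(1/k)$ fraction of the points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Under any labeling of $U$, two independent random neighbors of a random $w$ have the same projection with probability at most $\delta$. Otherwise, labeling each $w$ by the projection of a random neighbor would satisfy more than a $\delta$ fraction of the edges in expectation. Apply this to random labels drawn from the nonempty lists. Two given positions then collide with probability at most $k^6\delta$, and a union bound gives $k^8\delta=1/k$.

(b) We may assume $\Lambda\le k$, as otherwise the bound is trivial. By Markov's inequality, at most a $1/k$ fraction of the tests involve a list longer than $k^3$. Applying (a) with these long lists emptied, at most a further $1/k$ fraction have a collision. In each remaining test, the uncovered fraction is at least $(1-1/k)^{\sum_a|L(u_a)|}$. By Jensen's inequality, the overall uncovered fraction is at least $(1-1/k)^{k\Lambda}-2/k\ge e^{-\Lambda}-O(1/k)$.
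\end{proof}

\subsection{The reduction}

Let $\Omega$ be a set of size $10k$, partitioned into $\Omega_0$ of size $k$ and $\Omega_1,\dots,\Omega_k$ of size $9$ each. The AVA instance has three kinds of items.
\begin{itemize}
\item There is a \emph{choice item} for each $u\in U$.
\item There is a \emph{middle item} $(t,\omega,u')$ for each $t\in T$, $\omega\in\Omega^\Gamma$ and $u'\in U$. Let $M$ be their number.
\item A \emph{site} is a triple $(t,\omega,\zeta)\in T\times\Omega^\Gamma\times\Omega_0$. There is a \emph{bottom item} for each site and each point of $T\times[k]^\Gamma$. Let $M'$ be their number.
\end{itemize}
Note that $M\ge k|U|$, and that $M'\ge kM$ because $|T|\ge|U|$. Let $A=25/4$. There are two kinds of buyers.
\begin{itemize}
\item An \emph{upper buyer} $(u,\sigma)\in U\times\Sigma$ has threshold $1$. Its only $P$-item is the choice item $u$. Its $N$-items are the middle items $(t,\omega,u')$ such that, for some $a$, we have $u_a(t)=u$ and coordinate $\Pi_{t,a}(\sigma)$ of $\omega$ lies in $\Omega_a$.
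\item A \emph{lower buyer} $(p,\gamma,\sigma)$ has threshold $\rho'=M/(AM')$. Here $p=(t,\omega,u')$ is a middle item, $\gamma\in\Gamma$ satisfies $\omega_\gamma\in\Omega_0$, and $\sigma\in\Sigma$. Its only $P$-item is $p$. It \emph{reaches} the $10k$ sites $(t,\omega',\omega_\gamma)$ in which $\omega'$ agrees with $\omega$ outside coordinate $\gamma$. Its $N$-items are the bottom items whose site it reaches and whose point is covered by $(u',\sigma)$.
\end{itemize}
A buyer with threshold $\rho$ values its $P$-item at $2\rho$, its $N$-items at $(1-1/M')\rho$, and everything else at $0$. So a buyer can receive any set of its $N$-items if it holds its $P$-item, and none of them otherwise. The instance has polynomial size.

We measure welfare in units of $M/A$. Up to a factor of $1-1/M'$, the middle items are together worth $A$ to the upper buyers, and the bottom items are together worth $1$. All $P$-edges in an allocation contribute $O(1/k)$ in total.

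\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{YES instances.} Let $\sigma^*$ and $\gamma^*$ be a labeling of $U$ and $W$ that satisfies all edges. For a test $t=(w,\dots)$, write $\gamma^*(t)=\gamma^*(w)$. Give each choice item $u$ to $(u,\sigma^*(u))$.

Consider a middle item $p=(t,\omega,u')$, and let $\gamma=\gamma^*(t)$. If $\omega_\gamma\in\Omega_a$ with $a\ge1$, give $p$ to the upper buyer holding $u_a(t)$. This accounts for $9/10$ of the middle items. Otherwise give $p$ to the lower buyer $(p,\gamma,\sigma^*(u'))$.

Now consider a bottom item with site $(t,\omega',\zeta)$ and point $(t',\xi)$. Let $a=\xi_{\gamma^*(t')}$, and obtain $\omega$ from $\omega'$ by setting coordinate $\gamma^*(t)$ to $\zeta$. The lower buyer holding $(t,\omega,u_a(t'))$ can take this item. So all bottom items are allocated, and the welfare is at least
\[
0.9A+1-O(1/k)=6.625-O(1/k).
\]

\emph{NO instances.} Fix any feasible allocation. Let $\sigma(u)$ be the label of the buyer holding choice item $u$, chosen arbitrarily if there is none. Call $(t,\omega)$ \emph{blocked} if, for some $a\ge1$, coordinate $\Pi_{t,a}(\sigma(u_a(t)))$ of $\omega$ lies in $\Omega_a$. A middle item or site is blocked if its pair $(t,\omega)$ is.

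Let $q$ be the blocked fraction. Collisions below refer to the lists $\{\sigma(u)\}$. By Lemma~\ref{lem:gadget}(a),
\[
q\le1-\Big(1-\frac9{10k}\Big)^k+\frac1k\le1-e^{-0.9}+O(1/k).
\]
Let $cM$ be the number of blocked middle items held by lower buyers. Upper buyers can hold only blocked middle items, so these contribute at most $A(q-c)$.

Call a lower buyer \emph{active} if it holds its $P$-item. For a site $s$, define lists $L_s$ as follows. Put $\sigma$ in $L_s(u')$ whenever some active buyer $((t,\omega,u'),\gamma,\sigma)$ reaches $s$. Let $\Lambda_s$ be the average size of these lists. By Lemma~\ref{lem:gadget}(b), at most a $1-e^{-\Lambda_s}+O(1/k)$ fraction of the bottom items at $s$ are allocated.

The key point is that unblocked middle items hardly help blocked sites. Take an active buyer $((t,\omega,u'),\gamma,\sigma)$ with $(t,\omega)$ unblocked and $t$ collision-free. A site $(t,\omega',\omega_\gamma)$ that it reaches can be blocked only through coordinate $\gamma$. This requires $\omega'_\gamma\in\Omega_a$ for the unique $a$, if any, with $\Pi_{t,a}(\sigma(u_a(t)))=\gamma$. So this buyer reaches at most $9$ blocked sites.

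There are at most $cM+M/k$ other active buyers, and each reaches $10k$ sites. The number of sites is $kM/|U|$. Hence, for a uniformly random site $s$,
\[
\E\big[\Lambda_s\,\one[s\text{ is blocked}]\big]\le\frac{10k(cM+M/k)+9M}{kM}=10c+O(1/k).
\]
By concavity, $1-e^{-\Lambda}\le\frac58\Lambda+b$, where $b=\frac38+\frac58\ln\frac58<0.08125$. We use this bound at blocked sites and the trivial bound $1$ at the others. Since $\frac58\cdot10=A$, the terms in $c$ cancel, and the welfare is at most
\[
A(q-c)+(1-q)+Ac+bq+O(1/k)=1+(A-1+b)\,q+O(1/k).
\]
As $1-e^{-0.9}<0.59344$, this is at most $4.1638+O(1/k)$.

Finally, $6.625/4.1638>1.591$. So for a large enough constant $k$, a $1.591$-approximation distinguishes the two cases of Theorem~\ref{thm:lc}.
\end{proof}

\appendix

\section{Deferred Proofs of Section~\ref{sec:structure}}\label{app:lp}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
The dual LP minimizes $\sum_i\pi_i$ over prices $\pi\ge0$ with $\pi(B)\ge v(B)$ for all $B$. We give an oracle that either finds a violated constraint or certifies that $(1+\eps)\pi$ is dual feasible.

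Try every buyer, and every item $i^*$ as the most expensive item of the configuration. Discard the more expensive items, and round the other prices down to multiples of $\eps\pi_{i^*}/n$. (No rounding is needed if $\pi_{i^*}=0$.) For each cardinality and each rounded total price, find a set of maximum value by dynamic programming.

Suppose that $v(B)>(1+\eps)\pi(B)$ for some configuration $B$. The table entry matching $B$ holds a set $B'$ with $|B'|=|B|$ and $v(B')\ge v(B)$, so $B'$ is feasible. Moreover, $\pi(B')\le\pi(B)+\eps\pi_{i^*}\le(1+\eps)\pi(B)<v(B')$. So the table contains a violated constraint.

Run the ellipsoid method with this oracle and the additional constraint $\sum_i\pi_i\le\tau$, as in \cite{CV,Jansen}. There are two outcomes. It may find prices showing that the LP value is at most $(1+\eps)\tau$. Or it may prove infeasibility using polynomially many configurations, in which case the primal restricted to these has value more than $\tau$. The LP value lies in $[V,nV]$. So binary search on $\tau$, followed by solving the restricted primal, gives a $(1+O(\eps))$-approximate solution. Rescaling $\eps$ completes the proof.
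\end{proof}

\section{Deferred Proofs of Section~\ref{sec:uniform}}

\begin{lemma}\label{lem:num1}
For $u\in[0,1]$, we have $u\int_0^\lambda e^{-(1+u)t}\,dt\ge\varphi(u)$.
\end{lemma}

\begin{proof}
The case $u=0$ is trivial. Using $e^{-ut}\ge1-ut$, the integral is at least
\[
1/e-u\big(1-\alpha(1+\lambda)\big)\ge1/e-0.08u.
\]
On the other hand, $\varphi(u)/u=\int_0^1e^{r-1}\int_0^re^{-ut}\,dt\,dr$ is convex in $u$. It tends to $1/e$ as $u\to0$, and equals $1-2/e$ at $u=1$. So it is at most $1/e-(3/e-1)u\le1/e-0.1u$.
\end{proof}

\begin{lemma}\label{lem:num2}
If $s,m,u\ge0$ and $s+m+u\le1$, then
\[
(1-\varphi(u))\,g(s,m)\le1-\alpha s-\Big(\alpha-\frac1{2e}\Big)m-(2\alpha-1)u.
\]
\end{lemma}

\begin{proof}
For $s=m=0$, this says $\varphi(u)\ge(2\alpha-1)u$, which holds by concavity. Now fix $u$ and scale $(s,m)$ by a factor $\tau\ge0$. The right side is affine in $\tau$. The left side is convex, because
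\[
\frac{d^2}{d\tau^2}\,g(\tau s,\tau m)=e^{-\tau(s+m)}(s+m)\Big((s+m)\Big(1+\frac{\tau m}2\Big)-m\Big)\ge0.
\]
So it suffices to treat the case $s+m=\sigma=1-u>0$. By \eqref{eq:phi}, the claim then becomes
\[
G\cdot\Big(1+\frac m2\Big)\le1+\frac m2+u,\qquad G=\frac{\sigma+e^\sigma-1}{\sigma e^\sigma}.
\]
As $m\le\sigma$, this follows from $G\le1+\frac{2u}{2+\sigma}$. Direct computation gives
\[
1+\frac{2u}{2+\sigma}-G=\frac{(1-\sigma)\big(2+\sigma-(2-\sigma)e^\sigma\big)}{\sigma(2+\sigma)e^\sigma}.
\]
This is non-negative, since $(2-\sigma)e^\sigma=\sum_{r\ge0}(2-r)\sigma^r/r!\le2+\sigma$.
\end{proof}

\section{Deferred Proofs of Section~\ref{sec:general}}

\begin{lemma}\label{lem:num3}
For $z\in[0,1]$, $y=1-z$ and $0\le F\le\psi(1)$,
\[
\max\big\{(1-\beta(z))(1-F),\ 1-F-\mu z\big\}\ge y\,h(F).
\]
\end{lemma}

\begin{proof}
If $F\le4/9$, then $\mu\le1-F$, and so $1-F-\mu z\ge y(1-F)$. Assume from now on that $F>4/9$, so that $h(F)=\mu(1-F)$.

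Suppose $z\le z_0$. Then $\mu z<0.33$, and also $1-F>0.44$. Hence
\[
(1-F)(1-\mu y)\ge0.44\Big(\frac49+\mu z\Big)\ge\mu z,
\]
which rearranges to $1-F-\mu z\ge y\,h(F)$.

Suppose $z>z_0$. It suffices to show that $1-\beta(z)\ge\mu y$, that is, $(1-\mu y)\psi(z)\ge\mu z$. We have $\psi(1-y)\ge0.558-0.276y$ for $y\in[0,1-z_0]$. Indeed, $\psi$ is concave, and the bound holds at both endpoints, as $1-z_0>0.412$. Finally,
\[
(1-\mu y)(0.558-0.276y)-\mu(1-y)=\frac{22-274y+1380y^2}{9000}>0,
\]
because $274^2<4\cdot22\cdot1380$.
\end{proof}

\end{document}
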